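\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\alg}[1]{\langle{#1}\rangle}
\newcommand{\card}[1]{|#1|}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hG}{\widehat{G}}

\DeclareMathOperator{\QVar}{\mathbf{QVar}}
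\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Optimal arities in dualities for finite Abelian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n>1$ be an integer and let $\alpha$ be the largest exponent in its prime factorization. Gillibert proved that every Abelian algebra of order~$n$ in a congruence-modular variety is dualized by its compatible relations of arity $\max(4,1+\alpha^3)$.

We show that the optimal arity is $\max(4,\alpha)$ if $n$ is even and $\max(3,\alpha)$ if $n$ is odd. More precisely, for every finite Abelian group~$G$ we find the exact arity needed to dualize all Abelian algebras with underlying group~$G$. We do the same for modules.

We also show that, if $G$ has rank~$r$, then partial operations of arity at most $\max(3,r^2)$ yield a strong duality, and that this is sharp for every $r\ge2$. This improves a result of Bentz, Gillibert, and Sequeira.
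\end{abstract}

\maketitle

\section{Introduction}

Let $\bA$ be a finite algebra. A relation on $A$ is \emph{compatible} with~$\bA$ if it is the underlying set of a subalgebra of a finite power of~$\bA$, and a partial operation is compatible if it is a morphism from such a subalgebra to~$\bA$. Equipping the discrete space $A$ with compatible relations and partial operations produces an \emph{alter-ego}~$\BA$ of~$\bA$.

For $\bB$ in the quasivariety $\QVar\bA$ generated by~$\bA$, the set $\Hom(\bB,\bA)$ inherits a structure and a topology from~$\BA^B$. Each $b\in B$ gives a continuous morphism $\Hom(\bB,\bA)\to\BA$, $f\mapsto f(b)$, called an \emph{evaluation}. One says that $\BA$ \emph{dualizes}~$\bA$ if, for each such~$\bB$, there are no other continuous morphisms $\Hom(\bB,\bA)\to\BA$.

Bentz and Mayr asked in \cite[Problem~6.1]{BM} whether all finite Abelian algebras in congruence-modular varieties can be dualized. Positive answers were found independently by Gillibert~\cite{G} and by Kearnes and Szendrei~\cite{KS}. The latter treat a larger class of algebras, while the former gives the following bound.

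\begin{theorem*}[Gillibert]
Let $\bA$ be a finite Abelian algebra in a congruence-modular variety, and let $\alpha$ be the largest exponent in the prime factorization of $\card A$. The compatible relations of arity $\max(4,1+\alpha^3)$ dualize~$\bA$.
\end{theorem*}

This was strengthened in~\cite{BGS}, by an argument in which the arity $1+\alpha^3$ is used again, to generate the domains of the partial operations.

\begin{theorem*}[Bentz, Gillibert, and Sequeira]
Each finite Abelian algebra in a congruence-modular variety is strongly dualized by an alter-ego of finite type.
\end{theorem*}

Here we determine the best possible arity in Gillibert's theorem. It is $\max(4,\alpha)$ for each even order, and $\max(3,\alpha)$ for each odd order greater than~$1$ (Corollary~\ref{C:order}). This follows from an exact result for each underlying group. Given a nontrivial finite Abelian group~$G$, whose Sylow $p$-subgroup has order $p^{\alpha_p}$ and rank~$r_p$, put
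\begin{equation}\label{E:N}
\delta(G)=\max_p\,\min(r_p+1,\alpha_p)\,,\qquad
N(G)=\begin{cases}
\max(4,\delta(G))&\text{if $\card G$ is even,}\\
\max(3,\delta(G))&\text{if $\card G$ is odd.}
\end{cases}
\end{equation}
Theorem~\ref{T:main} states that relations of arity at most $N(G)$ dualize every Abelian algebra with underlying group~$G$, and that for one of these algebras the relations of smaller arity do not even determine the clone. For modules the exact value is $\max(3,\delta(G)-1)$.

For strong duality the arity grows quadratically. If $G$ has rank~$r$, then partial operations of arity at most $\max(3,r^2)$ suffice, and arity $r^2$ is necessary for some algebra on $(\ZZ/p^2\ZZ)^r$ whenever $r\ge2$ (Theorem~\ref{T:strong}). In terms of the order alone we locate the optimal arity for strong duality between $(\alpha-3)^2$ and~$\alpha^2$, for $\alpha\ge5$; we do not determine it exactly.

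The plan of factoring maps through a small power of~$\bA$, by means of affine combinations of the variables, is due to Gillibert \cite[Lemma~5.7]{G}. He applies it to morphisms into subdirectly irreducible algebras. We apply it to characters of the group, so that no estimate on subdirectly irreducible algebras is needed. The passage from a factorization to a strong duality follows the method of Lampe, McNulty, and Willard~\cite{LMW}, which is also used in~\cite{BGS}.

The lower bounds are related to the theory of $k$-reflexive matrix algebras. Azoff~\cite{A} proved that unital algebras of complex $n\times n$ matrices are $(n-1)$-reflexive for $n\ge3$; see~\cite{FNW} for a module-theoretic treatment. The saving of one generator in Lemma~\ref{L:gamma} is analogous to his result. The use of a trace condition to obstruct $k$-reflexivity also comes from that theory (cf.~\cite{A,A2}). Lemma~\ref{L:triangular} adapts it to an arbitrary finite Abelian group, and we claim no novelty for the matrix algebra that it gives when the group is a vector space.

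\section{Basic concepts}

Our reference for natural dualities is~\cite{CD}. Algebras are nonempty and rings have a unit. The \emph{rank} of a finite Abelian group is its least number of generators.

Let $\bA$ be a finite algebra and let $k\ge1$. We write $\cR_k(\bA)$ for the set of compatible relations of arity at most~$k$, and $\cP_k(\bA)$ for the set of compatible partial operations of arity at most~$k$. The latter includes the total operations, and the nullary ones, which correspond to one-element subalgebras. We say that such a set dualizes~$\bA$ if the associated alter-ego does.

\begin{definition}
Let $\bB\in\QVar\bA$. A map $\varphi\colon\Hom(\bB,\bA)\to A$ is \emph{$k$-local} if, on each set of at most $k$ morphisms, it agrees with some evaluation.
\end{definition}

\begin{remark}\label{R:local}
A map $\varphi$ is $k$-local if and only if it preserves $\cR_k(\bA)$. Indeed, evaluations preserve all compatible relations, and conversely any $f_1,\dots,f_k\in\Hom(\bB,\bA)$ are related by the compatible relation $\setm{(f_1(b),\dots,f_k(b))}{b\in B}$. In particular a $k$-local map preserves each compatible operation of arity less than~$k$, as it preserves its graph.
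\end{remark}

We need the Duality Compactness Theorem, see \cite[Theorem~2.2.11]{CD}.

\begin{theorem}[Willard, Z\'adori]\label{T:compact}
Let $\BA$ be an alter-ego of~$\bA$ with finitely many relations and partial operations. If, for each finite $\bB\in\QVar\bA$, all morphisms $\Hom(\bB,\bA)\to\BA$ are evaluations, then $\BA$ dualizes~$\bA$.
\end{theorem}

\begin{definition}[cf. {\cite[Chapter~3]{CD}}]
Let $I$ be a nonempty set, and consider equations between terms of~$\bA$ in variables indexed by~$I$. A set $X\subseteq A^I$ is \emph{term-closed} if it contains each $y\in A^I$ that satisfies all equations valid on~$X$. An alter-ego~$\BA$ \emph{strongly dualizes}~$\bA$ if it dualizes~$\bA$ and, for each nonempty~$I$, every topologically closed subset of $A^I$ that is stable under the partial operations of~$\BA$ is term-closed.
\end{definition}

From now on, \emph{Abelian algebra} means a finite Abelian algebra, with more than one element, in a congruence-modular variety. By Herrmann's theorem \cite[Corollary~5.9]{FM} these are exactly the nontrivial finite affine algebras. That is, there is an Abelian group $G=\alg{A;+}$ such that $t(x,y,z)=x-y+z$ is a term operation, and each term operation has the form
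\begin{equation}\label{E:term}
f(x_1,\dots,x_n)=\rho_1x_1+\dots+\rho_nx_n+c\,,\quad\text{with $\rho_j\in\End G$ and $c\in G$.}
\end{equation}
The group $G$ is unique up to isomorphism, and its zero can be placed at any element of~$A$. We say that $\bA$ is an Abelian algebra \emph{over}~$G$.

\begin{notation}
Let $R$ be the subring of $\End G$ generated by all coefficients $\rho_j$ that occur in~\eqref{E:term}. Let $\Lambda$ be the ring of those endomorphisms of~$G$ that commute with~$R$. A \emph{$\Lambda$-combination} is an operation
\begin{equation*}
(x_0,\dots,x_n)\mapsto x_0+\sum_{i=1}^n\lambda_i(x_i-x_0)\,,\quad\text{with $\lambda_1,\dots,\lambda_n\in\Lambda$.}
\end{equation*}
\end{notation}

\begin{lemma}\label{L:basic}
Let $\bA$ be an Abelian algebra over~$G$.
\begin{enumerate}
\item Each subalgebra of $\bA^n$ is a coset of an $R$-submodule of~$G^n$.
\item Each $\Lambda$-combination is a composition of projections and compatible total operations of arity at most~$3$. Arity at most~$2$ suffices if $\card A$ is odd or if $\set0$ is a subalgebra.
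\end{enumerate}
\end{lemma}

\begin{proof}
A subalgebra is stable under~$t$, so it is a coset $b+C_0$ of a subgroup. If $u\in C_0$ and $f$ is as in~\eqref{E:term}, then $\rho_ju=f(b,\dots,b+u,\dots,b)-f(b,\dots,b)\in C_0$. This gives~(1).

By~\eqref{E:term}, the operations $t$ and $s_\lambda(x,y)=y+\lambda(x-y)$, for $\lambda\in\Lambda$, are compatible. They generate all $\Lambda$-combinations, because $t(z,x_0,s_\lambda(x_i,x_0))=z+\lambda(x_i-x_0)$. If $\card A$ is odd, then $1/2\in\Lambda$ and $t(x,y,z)=s_2(s_{1/2}(x,z),y)$. If $\set0$ is a subalgebra, then $c=0$ in~\eqref{E:term}, so addition and subtraction are compatible, and they generate~$t$.
\end{proof}

\section{Generating characters}

In this section and the next, $\bA$ is an Abelian algebra over~$G$. The character group $\hG=\Hom(G,\QQ/\ZZ)$ is isomorphic to~$G$, and $\End G$ acts on it on the right, by composition. For $e\in R$ the subgroup $\hG e$ is a right $\Lambda$-module, since $e$ commutes with~$\Lambda$.

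\begin{definition}\label{D:gamma}
Let $\gamma(\bA)$ be the least positive integer $g$ for which there are $e_1,\dots,e_l\in R$, with sum~$1$, such that each $\Lambda$-module $\hG e_i$ can be generated by $g$ elements.
\end{definition}

Clearly $\gamma(\bA)$ is at most the rank of~$G$. The next lemma allows us to save one generator for each elementary Abelian Sylow subgroup.

\begin{lemma}\label{L:nonscalar}
Let $V$ be an $\FF_p$-vector space of finite dimension at least~$2$, and let $Q$ be a subring of $\End V$ whose only idempotents are $0$ and~$1$. Then some non-scalar endomorphism of~$V$ commutes with~$Q$.
\end{lemma}

\begin{proof}
The finite ring $Q$ is local. Its quotient $D$ by the radical is therefore a division ring, and is the only simple $Q$-module up to isomorphism. If $V$ is simple, then $\End_QV\cong D^{\mathrm{op}}$ has $\card V>p$ elements, so they are not all scalar. Otherwise, map $V$ onto a simple quotient, and map this quotient isomorphically onto a simple submodule of~$V$. The composite is a $Q$-endomorphism that is neither zero nor invertible.
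\end{proof}

\begin{lemma}\label{L:gamma}
We have $\gamma(\bA)\le\max(1,\delta(G)-1)$.
\end{lemma}

\begin{proof}
The projection $e_p$ onto the Sylow subgroup $G_p$ is multiplication by an integer, so it lies in~$R$, and $\sum_pe_p=1$. The group $\hG e_p\cong G_p$ has $r_p$ generators. If $G_p$ is not elementary Abelian, then $r_p+1\le\alpha_p$, so $r_p\le\delta(G)-1$. If $r_p=1$ there is nothing to do either.

Suppose that $G_p$ is elementary Abelian and $r_p\ge2$. Then $r_p\le\delta(G)$, so it is enough to save one generator. View $Re_p$ as a subring of $\End G_p$. If it has an idempotent $e\notin\set{0,e_p}$, then $\hG e_p=\hG e\oplus\hG(e_p-e)$, where both summands are nonzero and so have dimension less than~$r_p$. In this case we replace $e_p$ with $e$ and $e_p-e$.

Otherwise Lemma~\ref{L:nonscalar} gives a non-scalar endomorphism of~$G_p$ that commutes with~$Re_p$. Extended by zero on the other Sylow subgroups, it is an element $\lambda$ of~$\Lambda$, and its action on $\hG e_p$ is not scalar. Pick $\psi\in\hG e_p$ such that $\psi$ and $\psi\lambda$ are linearly independent, and extend this pair to a basis. After removing $\psi\lambda$ we are left with $r_p-1$ generators of the $\Lambda$-module~$\hG e_p$.
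\end{proof}

\section{Factoring through small powers}

We first show that membership in a compatible relation can be refuted by looking at a few $\Lambda$-combinations.

\begin{lemma}\label{L:separate}
Put $g=\gamma(\bA)$. Let $\bC$ be a subalgebra of $\bA^{n+1}$ and let $a=(a_0,\dots,a_n)\in A^{n+1}\setminus C$. There are $\Lambda$-combinations $q_1,\dots,q_g$ such that
\begin{equation*}
(x_0,q_1(x),\dots,q_g(x))\ne(a_0,q_1(a),\dots,q_g(a))\,,\quad\text{for all $x\in C$.}
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:basic}(1), $C=c+C_0$ for an $R$-submodule~$C_0$. Take a character $\chi$ of $G^{n+1}$ that vanishes on~$C_0$ but not at $a-c$. Let $e_1,\dots,e_l$ be as in Definition~\ref{D:gamma}, acting coordinatewise on~$G^{n+1}$. As their sum is~$1$, one of them, say~$e$, satisfies $\chi(e(a-c))\ne0$. The character $\theta=\chi\circ e$ still vanishes on~$C_0$. Hence $\theta(x)\ne\theta(a)$ for all $x\in C$.

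Write $\theta(x)=\sum_{i=0}^n\theta_i(x_i)$, where $\theta_i\in\hG e$. Let $\psi_1,\dots,\psi_g$ generate $\hG e$ over~$\Lambda$, choose $\lambda_{ji}\in\Lambda$ with $\theta_i=\sum_j\psi_j\lambda_{ji}$, and put $q_j(x)=x_0+\sum_{i=1}^n\lambda_{ji}(x_i-x_0)$. For all $x\in A^{n+1}$ we get
\begin{equation*}
\theta(x)=\theta(x_0,\dots,x_0)+\sum_{i=1}^n\theta_i(x_i-x_0)
=\theta(x_0,\dots,x_0)+\sum_{j=1}^g\psi_j(q_j(x)-x_0)\,.
\end{equation*}
Thus $\theta(x)$ depends only on $(x_0,q_1(x),\dots,q_g(x))$, and the lemma follows.
\end{proof}

\begin{corollary}\label{C:evaluation}
Let $\bB\in\QVar\bA$ be finite, and let $\varphi\colon\Hom(\bB,\bA)\to A$ preserve all $\Lambda$-combinations. Suppose that $\varphi$ is $(\gamma(\bA)+1)$-local, or that $\varphi$ is $\gamma(\bA)$-local and $\set0$ is a subalgebra of~$\bA$. Then $\varphi$ is an evaluation.
\end{corollary}

\begin{proof}
We may suppose that $\Hom(\bB,\bA)$ is nonempty. List its elements as $f_0,\dots,f_n$, taking $f_0$ to be the zero map in the second case. Let $f=(f_0,\dots,f_n)\colon\bB\to\bA^{n+1}$ and $a=(\varphi(f_0),\dots,\varphi(f_n))$. We must show that $a\in f(B)$.

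If not, take $q_1,\dots,q_g$ from Lemma~\ref{L:separate}, applied to $C=f(B)$. By assumption $\varphi(q_j\circ f)=q_j(a)$. In the first case, locality on $\set{f_0,q_1\circ f,\dots,q_g\circ f}$ gives $b\in B$ such that $f_0(b)=a_0$ and $q_j(f(b))=q_j(a)$ for all~$j$. In the second case we can leave $f_0$ out of this set, as $a_0=0$ by $1$-locality, and $f_0(b)=0$ for all~$b$. In both cases $x=f(b)$ contradicts the choice of the~$q_j$.
\end{proof}

To factor a partial operation, we treat several characters at once.

\begin{lemma}\label{L:factor}
Let $r$ be the rank of~$G$, let $\bC$ be a subalgebra of $\bA^{n+1}$, and let $h\colon\bC\to\bA$ be a morphism. There are $\Lambda$-combinations $q_0,q_1,\dots,q_{r^2}$ and a compatible partial operation $u$ of arity~$r^2$ such that, for all $x\in C$, the right-hand side below is defined and
\begin{equation*}
h(x)=t\bigl(u(q_1(x),\dots,q_{r^2}(x)),\,q_1(x),\,q_0(x)\bigr)\,.
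\end{equation*}
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_r$ generate the group~$\hG$, and write $C=c+C_0$. As $h$ preserves~$t$, the map $z\mapsto\psi_l(h(c+z)-h(c))$ is a character of~$C_0$. It extends to a character of~$G^{n+1}$. Hence there are $c_l\in\QQ/\ZZ$ and $\theta_{l0},\dots,\theta_{ln}\in\hG$ with
\begin{equation*}
\psi_l(h(x))=c_l+\theta_{l0}(x_0)+\sum_{i=1}^n\theta_{li}(x_i-x_0)\,,\quad\text{for $x\in C$ and $1\le l\le r$.}
\end{equation*}
Choose integers $m_{lji}$ with $\theta_{li}=\sum_jm_{lji}\psi_j$, and put $v_{lj}(x)=\sum_{i=1}^nm_{lji}(x_i-x_0)$. The last sum in the display is then $\sum_j\psi_j(v_{lj}(x))$. Define $\Lambda$-combinations by $q_0(x)=x_0+v_{11}(x)$ and
\begin{equation*}
q_{lj}(x)=\begin{cases}
x_0+v_{lj}(x)&\text{if $l\ne j$,}\\
x_0+v_{ll}(x)-v_{11}(x)&\text{if $l=j$.}
\end{cases}
\end{equation*}
Observe that $q_{11}(x)=x_0$. The map $h'(x)=t(h(x),q_0(x),x_0)=h(x)-v_{11}(x)$ is a morphism $\bC\to\bA$, and
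\begin{equation*}
\psi_l(h'(x))=c_l+\theta_{l0}(q_{11}(x))+\sum_{j=1}^r\psi_j\bigl(q_{lj}(x)-q_{11}(x)\bigr)\,.
\end{equation*}
List the $q_{lj}$ as $q_1,\dots,q_{r^2}$, beginning with~$q_{11}$, and let $q=(q_1,\dots,q_{r^2})\colon\bC\to\bA^{r^2}$. The $\psi_l$ separate the points of~$G$, so $h'(x)$ depends only on~$q(x)$. As $q$ is a morphism, $h'=u\circ q$ for a morphism $u\colon q(\bC)\to\bA$. Finally $h(x)=t(h'(x),q_1(x),q_0(x))$.
\end{proof}

\begin{corollary}\label{C:termclosed}
Let $r$ be the rank of~$G$, let $k=\max(3,r^2)$, and let $I$ be a nonempty set. Every topologically closed set $X\subseteq A^I$ that is stable under $\cP_k(\bA)$ is term-closed.
\end{corollary}

\begin{proof}
If $X$ is empty, then there is no compatible nullary operation, so $\bA$ has no one-element subalgebra. Each $y\in A^I$ then fails some equation $f(x_i)=x_i$, so $X$ is term-closed.

Suppose that $X$ is nonempty and that $y\in A^I$ satisfies all equations valid on~$X$. Let $U$ be the finite discrete space of compatible partial operations of arity~$r^2$. For finite nonempty $F\subseteq I$, let $T_F$ consist of all $(u,z_0,\dots,z_{r^2})\in U\times X^{r^2+1}$ such that, for each $i\in F$, we have $(z_1(i),\dots,z_{r^2}(i))\in\dom u$ and
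\begin{equation*}
y(i)=t\bigl(u(z_1(i),\dots,z_{r^2}(i)),z_1(i),z_0(i)\bigr)\,.
\end{equation*}
This is a closed subset of a compact space, and $T_F\cap T_{F'}=T_{F\cup F'}$.

We check that $T_F$ is nonempty. Choose $x_0,\dots,x_n\in X$ representing all restrictions to~$F$ of elements of~$X$. The tuples $(f(x_0),\dots,f(x_n))$, where $f$ is a term in the variables indexed by~$F$, form a subalgebra $\bC$ of~$\bA^{n+1}$. Two such terms that agree at $x_0,\dots,x_n$ agree on~$X$, and hence at~$y$. So $(f(x_0),\dots,f(x_n))\mapsto f(y)$ defines a morphism $h\colon\bC\to\bA$, and $h(x_0(i),\dots,x_n(i))=y(i)$ for $i\in F$. Take $u$ and the $q_j$ from Lemma~\ref{L:factor}. The elements $z_j=q_j(x_0,\dots,x_n)$ lie in~$X$ by Lemma~\ref{L:basic}(2), and $(u,z_0,\dots,z_{r^2})\in T_F$.

By compactness some $(u,z_0,\dots,z_{r^2})$ lies in every~$T_F$. For this tuple we have $y=t(u(z_1,\dots,z_{r^2}),z_1,z_0)\in X$.
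\end{proof}

\section{Interpolating by terms}

We turn to lower bounds. An operation $f\colon A^n\to A$, where $n\ge1$, is \emph{$k$-interpolable} in~$\bA$ if it agrees with some term operation on each set of at most $k$ points of~$A^n$. The following observation is standard.

\begin{lemma}\label{L:clone}
Let $\bA$ be a finite algebra. An operation preserves $\cR_k(\bA)$ if and only if it is $k$-interpolable. If $\cR_k(\bA)$ dualizes~$\bA$, then all such operations are term operations.
\end{lemma}

\begin{proof}
The algebra $\bB$ of $n$-ary term operations is freely generated in $\QVar\bA$ by the projections. So $\Hom(\bB,\bA)$, with its relations, can be identified with~$A^n$, and the evaluations become the $n$-ary term operations. Now use Remark~\ref{R:local}.
\end{proof}

Let $G$ be a nontrivial finite Abelian group. For a subring $R$ of $\End G$, we write $\bM_R$ for the $R$-module~$G$, and $\bM_R^c$ for its expansion by all constants. Both are Abelian algebras over~$G$. The term operations of~$\bM_R$ are the maps $\sum_i\rho_ix_i$ with $\rho_i\in R$, which we call \emph{forms}. Those of~$\bM_R^c$ are the sums of a form and a constant.

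The first example accounts for the numbers $3$ and~$4$ in~\eqref{E:N}.

\begin{lemma}\label{L:small}
Let $R=\End G$. There is an operation that is $2$-interpolable in~$\bM_R$ and is not a term operation of~$\bM_R^c$. If $\card G$ is even, it can be chosen to be $3$-interpolable in~$\bM_R^c$.
\end{lemma}

\begin{proof}
Let $p$ be the least prime dividing $\card G$. Take a surjective group morphism $\chi\colon G\to\FF_p$ and an element $\sigma\in G$ of order~$p$. Put $\mu(u,v)=uv^{p-1}$ for $u,v\in\FF_p$, and $f(x,y)=\mu(\chi(x),\chi(y))\sigma$. As $f(x,0)=f(0,y)=0$ for all $x,y$, while $f\ne0$, the operation $f$ is not of the form~\eqref{E:term}.

We have $\mu(cu,cv)=c\mu(u,v)$ for $c\in\FF_p$. Two points of $\FF_p^2$ are either linearly independent or on a common line through~$0$, so $\mu$ agrees on them with a linear functional. If $p=2$, then three distinct points of $\FF_2^2$ are affinely independent, so $\mu$ agrees on them with an affine function. Substituting these functions for~$\mu$ in the definition of~$f$ gives the required term operations.
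\end{proof}

\begin{notation}\label{N:basis}
Fix a prime $p$ such that $d=r_p\ge2$. Write $G_p=\alg{b_1}\oplus\dots\oplus\alg{b_d}$, where $b_i$ has order $p^{a_i}$ and $a_1\ge\dots\ge a_d\ge1$. Let $\chi_i\colon G\to\FF_p$ give the coefficient of~$b_i$ modulo~$p$, and vanish on the other Sylow subgroups. The elements $\sigma_i=p^{a_i-1}b_i$ form a basis of $G[p]=\setm{x\in G}{px=0}$. Put $\sigma_{d+1}=\sigma_1$. The maps
\begin{equation*}
E_{ij}\colon x\mapsto\chi_j(x)\sigma_{i+1}\,,\quad\text{for $1\le i,j\le d$,}
\end{equation*}
form a basis of the $\FF_p$-vector space $P=\setm{\rho\in\End G}{p\rho=0}$, since $P\cong\Hom(G/pG,G[p])$.

Put $m=\min(r_p+1,\alpha_p)-1$. Thus $m=d-1$ if $a_1=1$, and $m=d$ otherwise. Define $\tau\colon P\to\FF_p$ by $\tau(\sum c_{ij}E_{ij})=c_{11}+\dots+c_{mm}$.
\end{notation}

The shift of indices in the definition of $E_{ij}$ has the following purpose.

\begin{lemma}\label{L:scalar}
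If $n$ is an integer and $n\cdot1\in P$, then $\tau(n\cdot1)=0$.
\end{lemma}

\begin{proof}
If $n\cdot1=\sum c_{ij}E_{ij}$, then $\sum_ic_{ij}\sigma_{i+1}=nb_j$ is a multiple of~$\sigma_j$. As $d\ge2$, the basis vectors $\sigma_{j+1}$ and $\sigma_j$ are distinct, so $c_{jj}=0$.
\end{proof}

\begin{lemma}\label{L:triangular}
Suppose that $m\ge2$. There is a subring $R$ of $\End G$ such that $E_{11}$ is $(m-1)$-interpolable in~$\bM_R$, is $m$-interpolable in~$\bM_R^c$, and is not a term operation of~$\bM_R^c$.
\end{lemma}

\begin{proof}
Let $J$ be the span of the $E_{ij}$ with $1\le j\le i\le m$, let $J_0=J\cap\ker\tau$, and let $R=\ZZ\cdot1+J_0$.

Take $E_{ij}$ and $E_{kl}$ in~$J$, and suppose that $E_{ij}E_{kl}=\chi_j(\sigma_{k+1})E_{il}$ is nonzero. We cannot have $k=d$, for then $m=d$, so $a_1\ge2$ and $\sigma_{d+1}\in pG$. Hence $j=k+1$, and so $i\ge j>k\ge l$. Therefore $JJ\subseteq J_0$, and $R$ is a ring.

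If $E_{11}$ were a term operation of~$\bM_R^c$, it would lie in~$R$, as it fixes~$0$. Then $E_{11}-\rho=n\cdot1$ for some $\rho\in J_0$ and $n\in\ZZ$. This gives $n\cdot1\in P$ and $\tau(n\cdot1)=1$, contrary to Lemma~\ref{L:scalar}.

Let $u_1,\dots,u_{m-1}\in G$. By counting dimensions, there are $c_1,\dots,c_m\in\FF_p$, not all zero, such that $\sum_jc_j\chi_j$ vanishes at these points. Let $i$ be the largest index with $c_i\ne0$, and rescale so that $c_i=1$. The map $Y=\sum_{j\le i}c_jE_{ij}$ lies in~$J$, vanishes at $u_1,\dots,u_{m-1}$, and has $\tau(Y)=1$. So $E_{11}-Y$ lies in~$J_0$ and agrees with~$E_{11}$ at $u_1,\dots,u_{m-1}$.

Finally, given $u_0,\dots,u_{m-1}\in G$, take $\rho\in R$ that agrees with~$E_{11}$ at the $m-1$ points $u_1-u_0,\dots,u_{m-1}-u_0$. The term operation $x\mapsto\rho(x-u_0)+E_{11}u_0$ of~$\bM_R^c$ agrees with~$E_{11}$ at $u_0,\dots,u_{m-1}$.
\end{proof}

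\section{Stable sets that are not term-closed}

In this section we show that the arity $r^2$ in Corollary~\ref{C:termclosed} cannot be lowered in general. We begin with a criterion.

\begin{lemma}\label{L:criterion}
Let $R$ be a subring of $\End G$, and let $S\cong\FF_p^s$ be a subgroup of~$G$, with $s\ge2$. Let $H\subseteq G^n$ be the set of common zeros of a family of forms, and let $\pi\colon H\to S$ be a surjective group morphism. Suppose that the restrictions to~$H$ of the forms that vanish on $\ker\pi$ are exactly the maps $w\circ\pi$, where $w\in\End S$ has trace zero. Then some subset of $G^{ns}$ is stable under $\cP_{s^2-1}(\bM_R^c)$ and is not term-closed for~$\bM_R^c$.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_s$ be a basis of the dual space of~$S$, and put $\eta(z)=\sum_j\psi_j(z_j)$ for $z\in S^s$. For $x=(x_1,\dots,x_s)\in H^s$ write $\bar x=(\pi x_1,\dots,\pi x_s)$. We consider the proper subgroup
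\begin{equation*}
X=\setm{x\in H^s}{\eta(\bar x)=0}
\end{equation*}
of~$H^s$.

As $0\in X$, an equation valid on~$X$ can be written $\sum_j\ell_j(x_j)=0$, where the $\ell_j$ are $n$-ary forms. Since $X\supseteq(\ker\pi)^s$, each $\ell_j$ vanishes on $\ker\pi$, so its restriction to~$H$ is $w_j\circ\pi$ with $\tr w_j=0$. The linear map $z\mapsto\sum_jw_jz_j$ vanishes on $\ker\eta$, so it equals $z\mapsto\eta(z)v$ for some $v\in S$. Thus $w_j=\psi_j(\cdot)v$, and $\psi_j(v)=\tr w_j=0$ for all~$j$. Hence $v=0$ and the equation holds on all of~$H^s$. So $X$ is not term-closed.

Now let $h$ be a compatible partial operation of arity $k\le s^2-1$. We have $k\ge1$, because $\bM_R^c$ has no one-element subalgebra. The domain of~$h$ is an $R$-submodule of~$G^k$ containing the diagonal, $h$ is $R$-linear, and $h(c,\dots,c)=c$ for all $c\in G$. Let $x^1,\dots,x^k\in X$ be such that $y=h(x^1,\dots,x^k)$ is defined. To prove that $y\in X$, we may subtract $x^1$ from $y$ and from each~$x^i$, and so suppose that $x^1=0$.

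By linearity $\ell(y)=h(\ell(x^1),\dots,\ell(x^k))$ for each $ns$-ary form~$\ell$. So a form that vanishes at $x^2,\dots,x^k$ vanishes at~$y$. In particular $y\in H^s$. The $k$ vectors $\bar x^2,\dots,\bar x^k,\bar y$ cannot span~$S^s$, so some nonzero linear functional $\eta'(z)=\sum_j\psi_j'(z_j)$ vanishes on all of them. Choose $v'\in S$ such that the $\psi_j'(v')$ are not all zero, and define $v\in S$ by $\psi_j(v)=-\psi_j'(v')$ for all~$j$. Then $v\ne0$, and each map $\psi_j(\cdot)v+\psi_j'(\cdot)v'$ has trace zero. By assumption there is therefore a form $\ell$ such that
\begin{equation*}
\ell(x)=\eta(\bar x)v+\eta'(\bar x)v'\,,\quad\text{for all $x\in H^s$.}
\end{equation*}
It vanishes at $x^2,\dots,x^k$, so $\eta(\bar y)v=\ell(y)=0$. Thus $y\in X$.
\end{proof}

\begin{lemma}\label{L:instances}
With Notation~\textup{\ref{N:basis}}, there are $R$, $S$, $H$, and $\pi$ satisfying the hypotheses of Lemma~\textup{\ref{L:criterion}} in each of the following cases.
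\begin{enumerate}
\item $a_d\ge2$ and $s=d$.
\item $d\ge4$ and $s=d-\card{\setm{i\in\set{2,3,4}}{a_i=1}}\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) take $S=G[p]$, $n=1$, $H=G$, and $\pi=E_{11}+\dots+E_{dd}$, so that $\ker\pi=pG$. The map $w\mapsto w\circ\pi$ is a bijection from $\End S$ onto~$P$, and $\tau(w\circ\pi)=\tr w$ because $m=d$. As $S\subseteq pG$, we have $PP=0$, so $R=\ZZ\cdot1+\ker\tau$ is a ring. The elements of~$R$ that vanish on~$pG$ are those of $R\cap P$, and $R\cap P=\ker\tau$ by Lemma~\ref{L:scalar}.

In case (2) put $K=\ker\chi_2\cap\ker\chi_3\cap\ker\chi_4$ and $S=G[p]\cap K$. The space $S$ has dimension~$s$, and we identify it with~$\FF_p^s$. Let $L$ be the nilpotent Jordan block of size~$s$ and let $L'$ be its transpose. Let $J$ be the set of maps
\begin{equation*}
x\mapsto-\chi_2(x)(Lv+L'w)+\chi_3(x)v+\chi_4(x)w\,,\quad\text{with $v,w\in S$.}
\end{equation*}
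As $S\subseteq K$, we have $JJ=0$, so $R=\ZZ\cdot1+J$ is a ring.

Take $n=s$. For $x\in G^s$, view $\xi_i(x)=(\chi_i(x_1),\dots,\chi_i(x_s))$ as a column vector in~$S$. The $s$-ary forms with coefficients in~$J$ are the maps
\begin{equation*}
\ell_{V,W}=-(LV+L'W)\xi_2+V\xi_3+W\xi_4\,,\quad\text{with $V,W\in\End S$.}
\end{equation*}
Let $H$ be the set of common zeros of $\ell_{1,0}=\xi_3-L\xi_2$ and $\ell_{0,1}=\xi_4-L'\xi_2$, and let $\pi$ be the restriction of $\xi_2$ to~$H$. It is onto~$S$, because $(\xi_2,\xi_3,\xi_4)\colon G^s\to S^3$ is onto. On~$H$ we have
\begin{equation*}
\ell_{V,W}=(VL-LV+WL'-L'W)\circ\pi\,.
\end{equation*}
The matrices in parentheses form a subspace of $\End S$. Its orthogonal, for the nondegenerate bilinear form $(Y,Z)\mapsto\tr(YZ)$, consists of the matrices that commute with both $L$ and~$L'$. Such a matrix is a polynomial in~$L$ and a polynomial in~$L'$, so it is scalar. Hence the subspace is that of all matrices of trace zero.

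It remains to see that a form vanishing on $\ker\pi$ has its coefficients in~$J$. As $K^s\subseteq\ker\pi$, each coefficient $c\cdot1+\rho$, where $c\in\ZZ$ and $\rho\in J$, vanishes on~$K$. So $cK=0$. But $K$ contains $b_1$ and all Sylow subgroups other than~$G_p$, so it has the same exponent as~$G$. Thus $c\cdot1=0$.
\end{proof}

\section{Main results}

The numbers $\delta(G)$ and $N(G)$ were defined in~\eqref{E:N}.

\begin{theorem}\label{T:main}
Let $G$ be a nontrivial finite Abelian group and let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item Every Abelian algebra $\bA$ over~$G$ is dualized by $\cR_k(\bA)$.
\item For every Abelian algebra $\bA$ over~$G$, each operation of positive arity that preserves $\cR_k(\bA)$ is a term operation.
\item $k\ge N(G)$.
\end{enumerate}
If \textup{(1)} and \textup{(2)} are restricted to modules, or to Abelian algebras with a one-element subalgebra, then the equivalence holds with $\max(3,\delta(G)-1)$ in place of~$N(G)$.
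\end{theorem}

\begin{proof}
Suppose that (3) holds. Let $\bB\in\QVar\bA$ be finite, and let $\varphi\colon\Hom(\bB,\bA)\to A$ preserve $\cR_k(\bA)$. By Remark~\ref{R:local} and Lemma~\ref{L:basic}(2), the map $\varphi$ is $k$-local and preserves all $\Lambda$-combinations. By Lemma~\ref{L:gamma} we have $k\ge\gamma(\bA)+1$. So $\varphi$ is an evaluation by Corollary~\ref{C:evaluation}, and (1) follows from Theorem~\ref{T:compact}. If $\bA$ has a one-element subalgebra, we place the zero of~$G$ there. The same argument then needs only $k\ge3$ and $k\ge\gamma(\bA)$, and both follow from $k\ge\max(3,\delta(G)-1)$.

In each version, (1) implies (2) by Lemma~\ref{L:clone}.

Suppose that (2) holds, so that all $k$-interpolable operations are term operations. Lemma~\ref{L:small}, applied to~$\bM_R^c$, gives $k\ge3$, and $k\ge4$ if $\card G$ is even. If $\delta(G)\ge3$, choose $p$ with $\min(r_p+1,\alpha_p)=\delta(G)$. Then $r_p\ge2$ and $m=\delta(G)-1\ge2$, and Lemma~\ref{L:triangular} gives $k\ge m+1=\delta(G)$. Hence (3) holds. If (2) is known only for modules, the same lemmas, applied to~$\bM_R$, give $k\ge3$ and $k\ge\delta(G)-1$. As each module has a one-element subalgebra, this settles both restricted versions.
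\end{proof}

\begin{corollary}\label{C:order}
Let $n>1$ and let $\alpha$ be the largest exponent in the prime factorization of~$n$. The least $k$ such that $\cR_k(\bA)$ dualizes every Abelian algebra~$\bA$ of order~$n$ is $\max(4,\alpha)$ if $n$ is even, and $\max(3,\alpha)$ if $n$ is odd. For modules of order~$n$ it is $\max(3,\alpha-1)$.
\end{corollary}

\begin{proof}
Each Abelian group $G$ of order~$n$ has $\delta(G)\le\alpha$, with equality when its Sylow subgroups are elementary Abelian.
\end{proof}

\begin{theorem}\label{T:strong}
Let $G$ be a finite Abelian group of rank $r\ge1$.
\begin{enumerate}
\item Every Abelian algebra $\bA$ over~$G$ is strongly dualized by $\cP_k(\bA)$, where $k=\max(3,r^2)$.
\item Suppose that $r\ge2$ and that, for some prime $p$ with $r_p=r$, the group $(\ZZ/p^2\ZZ)^{\min(r,4)}$ embeds in~$G$. Then, for some Abelian algebra over~$G$, every strongly dualizing alter-ego has a partial operation of arity at least~$r^2$.
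\item If $r\ge5$, then the conclusion of \textup{(2)} holds with $(r-3)^2$ in place of~$r^2$, without further assumption on~$G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bB\in\QVar\bA$ be finite, and let $\varphi\colon\Hom(\bB,\bA)\to A$ preserve $\cP_k(\bA)$. Each relation in $\cR_k(\bA)$ is the domain of a restricted projection in $\cP_k(\bA)$, so $\varphi$ is $k$-local. By Lemma~\ref{L:basic}(2) it preserves all $\Lambda$-combinations. As $k\ge r+1\ge\gamma(\bA)+1$, Corollary~\ref{C:evaluation} and Theorem~\ref{T:compact} show that $\cP_k(\bA)$ dualizes~$\bA$. The duality is strong by Corollary~\ref{C:termclosed}.

Under the assumption of~(2) we have $d=r$ and $a_{\min(r,4)}\ge2$. So Lemma~\ref{L:instances} applies with $s=r$, by its first case if $r\le4$ and by its second case otherwise. For~(3), choose any $p$ with $r_p=r$; the second case applies with $s\ge r-3\ge2$. In both situations Lemma~\ref{L:criterion} gives a subset of a finite power of~$\bM_R^c$ that is not term-closed, although it is stable under all compatible partial operations of arity less than~$s^2$. An alter-ego with only such partial operations cannot strongly dualize~$\bM_R^c$, whatever its relations are.
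\end{proof}

\begin{corollary}
Let $n$ and $\alpha$ be as in Corollary~\textup{\ref{C:order}}, with $\alpha\ge5$. The least $k$ such that $\cP_k(\bA)$ strongly dualizes every Abelian algebra~$\bA$ of order~$n$ satisfies $(\alpha-3)^2\le k\le\alpha^2$.
\end{corollary}

\begin{proof}
The largest rank of an Abelian group of order~$n$ is~$\alpha$. Apply parts (1) and~(3) of Theorem~\ref{T:strong}.
\end{proof}

\end{document}
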